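\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FTW}{F_{\mathrm{TW}}}

\begin{document}

\title[Last-passage percolation with arbitrary parameters]
{On directed last-passage percolation with arbitrary row and column parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study last-passage times for exponential weights of rate $a_i+b_j$, assuming no regularity of the parameters. In suitable coordinates they converge to the directed landscape as soon as every single row and column is negligible, and the same condition is necessary and sufficient for a Tracy-Widom limit. If $a_i=b_i=t_i$ is bounded below, the condition reads $\sum t_i^{-3}=\infty$. When this series converges, the centered last-passage times converge almost surely.
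\end{abstract}

\maketitle

\section{Introduction and results}\label{sect1}

Fix positive numbers $a_i$ and $b_j$, and attach to the sites $(i,j)$, $i,j\ge 1$, independent weights with
\begin{equation}\label{weights}
\PP[w(i,j)\ge x]=e^{-(a_i+b_j)x},\qquad x\ge 0.
\end{equation}
For lattice points $p=(k,l)$ and $q=(m,n)$ we write $p\le q$ if $k\le m$ and $l\le n$, and $p<q$ if both inequalities are strict. For $p<q$ the last-passage time is
\begin{equation}\label{lpp}
G(p;q)=\max_\pi\sum_{(i,j)\in\pi}w(i,j),
\end{equation}
where $\pi$ runs through the up/right paths from $(k+1,l+1)$ to $(m,n)$. We abbreviate $G((0,0);(m,n))$ to $G(m,n)$.

For identically distributed weights the scaling limit is known. The fluctuations of $G(n,n)$ follow the Tracy-Widom distribution $\FTW$, \cite{JoSh}. Dauvergne and Vir\'ag \cite{DV} proved that the whole field (\ref{lpp}) converges to the directed landscape $\LL$ of \cite{DOV}. This is a random continuous function on
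$$
\RR^4_\uparrow=\{(x,s;y,t)\in\RR^4\,;\,s<t\}.
$$
Among its marginals are the Airy process $\mathcal A(y)=\LL(0,0;y,1)+y^2$ and the KPZ fixed point of \cite{MQR}.

Johansson \cite{Jo} considered $a_i=b_i=t_i$ with $t_i=i+\beta$ or $t_i=i^\alpha$, $0<\alpha<1$, and found the limit of the correlation kernel that describes $r\mapsto G(N+r,N-r)$. It is the extended Airy kernel if $\alpha\le 1/3$, and a kernel depending on all the $t_i$ if $1/3<\alpha\le 1/2$. In the remaining cases it degenerates. He concluded by a formal argument, in response to a question of Forrester, that distant points then have identical fluctuations. For $t_i=i+\beta$, proofs of the convergence of the one-point distribution are given in \cite{BO} and \cite{BJS}. A related transition for the KPZ equation with decaying noise is discussed in \cite{BLR}.

For general parameters, the limit shape was found in \cite{EJS1}. Tracy-Widom limits have been proved under sufficient conditions on the parameters in \cite{ElK} and \cite{On}, in the language of Wishart matrices, and in \cite{Em}. Critical perturbations of the homogeneous model are treated in \cite{BBP} and \cite{BP} and, at two times, in \cite{JR}. We are not aware of an earlier proof of the full space-time limit when all the parameters vary, or of a characterization of the parameters that give $\FTW$. Both are obtained below, together with a strong form of Johansson's three cases for arbitrary sequences.

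The right coordinates are suggested by the function that appears in all exact formulas for the model. With $q=(m,n)$,
$$
\log\frac{\prod_{j\le n}(1+z/b_j)}{\prod_{i\le m}(1-z/a_i)}=c(q)z+X(q)z^2+T(q)\frac{z^3}3+\dots,
$$
where
\begin{gather}\label{cXT}
c(q)=\sum_{i=1}^m\frac 1{a_i}+\sum_{j=1}^n\frac 1{b_j},\\
X(q)=\frac 12\sum_{i=1}^m\frac 1{a_i^2}-\frac 12\sum_{j=1}^n\frac 1{b_j^2},\qquad
T(q)=\sum_{i=1}^m\frac 1{a_i^3}+\sum_{j=1}^n\frac 1{b_j^3}.\notag
\end{gather}
If all parameters are multiplied by $d$, then $G$ and $c$ are divided by $d$, $X$ by $d^2$ and $T$ by $d^3$. These are the exponents of height, space and time in the directed landscape. We therefore set
$$
\Phi(q)=(X(q),T(q)),\qquad \bar G(p;q)=G(p;q)-c(q)+c(p),
$$
and $\bar G(m,n)=G(m,n)-c(m,n)$. One may think of $T$ as the analogue of the variance of a sum of independent random variables. If it stays bounded we expect almost sure convergence. If it is made up of many small terms we expect a universal limit. Our first theorem confirms this.

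\begin{theorem}\label{thm1}
Let $a_i=b_i=t_i$, where $(t_i)_{i\ge1}$ is any sequence with $\inf t_i>0$.

a) If $\sum t_i^{-2}<\infty$, there is a finite random variable $Z(0)$ such that, almost surely,
$$
\bar G(m,n)\to Z(0)\quad\text{as }\min(m,n)\to\infty.
$$

b) If $\sum t_i^{-2}=\infty$ and $\sum t_i^{-3}<\infty$, there is a random continuous function $Z$ on $\RR$ such that, almost surely, for all $x\in\RR$,
$$
\bar G(m,n)\to Z(x)\quad\text{as }\min(m,n)\to\infty\text{ and }X(m,n)\to x.
$$
On every compact interval, the law of $Z-Z(0)$ is absolutely continuous with respect to that of a two-sided Brownian motion with variance $2|x|$.

c) If $\sum t_i^{-3}=\infty$, set $d_N=(2\sum_{i\le N}t_i^{-3})^{1/3}$. Then $d_N^{-1}\bar G(p;q)$, as a function of
$$
\big(d_N^{-2}X(p),\,d_N^{-3}T(p);\,d_N^{-2}X(q),\,d_N^{-3}T(q)\big),
$$
converges in distribution to $\LL$, uniformly on compact sets, in the sense of theorem \ref{thm2}. In particular $d_N^{-1}\bar G(N+r,N-r)$, interpolated linearly as a function of $x=d_N^{-2}X(N+r,N-r)$, converges in distribution to $\mathcal A(x)-x^2$, uniformly on compact sets.
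\end{theorem}

Part a) answers Forrester's question in the almost sure sense. For example, if $t_i=i+\beta$, then $G(m,n)-\log(mn)$ has one and the same limit however $m$ and $n$ tend to infinity. If $t_i=i^\alpha$ with $0<\alpha<1/3$, then in part c) the point $([uN],[uN])$ corresponds to time $u^{1-3\alpha}$ in the landscape. If $\alpha=1/3$, time $u$ is reached at $([N^u],[N^u])$.

\begin{remark}\label{rem1}
Let $E(z)=(1-z)e^{z+z^2/2}$, and let $\Gamma$ consist of the rays $\arg z=\pm\pi/4$, oriented upwards. In cases a) and b), provided that $\sum 1/t_i=\infty$, we have $\PP[Z(x)\le\xi]=\det(I-K_x)_{L^2(\xi,\infty)}$, where
\begin{equation}\label{Kx}
K_x(u,v)=\frac 1{(2\pi\ii)^2}\int_\Gamma dz\int_\Gamma d\zeta\,\frac{e^{-uz-v\zeta+x(z^2-\zeta^2)}}{z+\zeta}\prod_{k=1}^\infty\frac{E(-z/t_k)E(-\zeta/t_k)}{E(z/t_k)E(\zeta/t_k)}.
\end{equation}
Thus the non-universal kernels of \cite{Jo} describe the almost sure limit $Z$.
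\end{remark}

Part c) is a special case of the following invariance principle.

\begin{theorem}\label{thm2}
For each $N$ let $a_1,\dots,a_{m_N}$ and $b_1,\dots,b_{n_N}$ be positive numbers, which may depend on $N$ in any way. Assume that
\begin{equation}\label{eps}
\epsilon_N=\max_{i,j}\max(1/a_i,1/b_j)\to 0.
\end{equation}
Then these models can be coupled with a directed landscape $\LL$ so that, for every compact $K\subset\RR^4_\uparrow$,
\begin{equation}\label{unif}
\max\big|\bar G(p;q)-\LL(\Phi(p);\Phi(q))\big|\to 0
\end{equation}
in probability. The maximum is over all $(0,0)\le p<q\le(m_N,n_N)$ with $(\Phi(p);\Phi(q))\in K$, and is $0$ if there is no such pair.
\end{theorem}

Nothing is assumed about the order of the parameters, their empirical distribution, their relative sizes or the ratio $m_N/n_N$. To apply the theorem to a given rectangle with corner $(m,n)$, note that (\ref{weights}) is unchanged if $a_i$, $b_j$ are replaced by $a_i-z$, $b_j+z$. Exactly one $z\in(-\min b_j,\min a_i)$ makes $X(m,n)=0$, and a rescaling then makes $T(m,n)=1$. If (\ref{eps}) holds after this normalization, the points $\Phi(q)$ become dense in $\RR\times[0,1]$. If it fails, then so does the one-point limit, whatever centering and scaling we use.

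\begin{theorem}\label{thm3}
For each $N$ let $a_1,\dots,a_{m_N}$ and $b_1,\dots,b_{n_N}$ be positive numbers, shifted so that $X(m_N,n_N)=0$, and set $d_N=T(m_N,n_N)^{1/3}$. The following are equivalent.

(i) $d_N\min_{i,j}\min(a_i,b_j)\to\infty$.

(ii) $\PP[\bar G(m_N,n_N)\le d_N\xi]\to\FTW(\xi)$ for all $\xi$.

(iii) There are $\mu_N\in\RR$ and $\sigma_N>0$ such that $\PP[G(m_N,n_N)\le\mu_N+\sigma_N\xi]\to\FTW(\xi)$ for all $\xi$.
\end{theorem}

\begin{remark}
By \cite{BP}, $G(m,n)$ is distributed as the largest eigenvalue of $YY^*$, where $Y$ is an $m\times n$ matrix of independent centered complex Gaussians with variances $1/(a_i+b_j)$. Taking the $b_j$ equal, theorem \ref{thm3} says exactly which sequences of complex Wishart matrices, of any dimensions and with any covariance, have a Tracy-Widom largest eigenvalue.
\end{remark}

The proofs combine an exact formula with probabilistic estimates. In section \ref{sect2.1} we turn a determinant of Johansson and Rahman \cite{JR} into a Fredholm determinant for several starting points and several end points. This is a formula of the hitting time type introduced in \cite{MQR}; versions for inhomogeneous exclusion processes are found in \cite{BLSZ} and \cite{MR}. We analyze it on the contour $\Gamma$ of \cite{Jo}, which turns out to work for all parameters. The limit is identified by the characterization of the directed landscape due to Dauvergne and Zhang \cite{DZ}. Both the uniformity in (\ref{unif}) and the almost sure convergence come from a modulus of continuity, in the coordinates $\Phi$, for the stationary model of \cite{BCS}. Here we use an identity of Rains \cite{Ra} in the way it is used in \cite{EJS2}, and a comparison of paths in the spirit of \cite{CP}.

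\section{Proofs}\label{sect2}

When two points $p,q$ are given we write $\Delta X=X(q)-X(p)$, and likewise for other functions. On $\RR^2$ we use the maximum norm.

\subsection{A Fredholm determinant}\label{sect2.1}

Fix $n\ge1$ and set
$$
P_k(z)=\prod_{i=1}^k(1-z/a_i),\qquad Q(z)=\prod_{j=1}^n(1+z/b_j).
$$
Let $\gamma_a$ and $\gamma_b$ be positively oriented contours in the open right and left half-planes, surrounding the relevant $a_i$ and $-b_j$ respectively. For $k<m$ let $\phi_{k,m}$ be the density of a sum of independent $\Exp(a_i)$ variables, $k<i\le m$, so that
\begin{equation}\label{laplace}
\int_0^\infty e^{uz}\phi_{k,m}(u)du=\frac{P_k(z)}{P_m(z)},\qquad\re z\le0.
\end{equation}
For $k\ge m$ set $\phi_{k,m}=0$. In both cases
\begin{equation}\label{phi}
\phi_{k,m}(u)=-\frac 1{2\pi\ii}\int_{\gamma_a}e^{-uz}\frac{P_k(z)}{P_m(z)}dz,\qquad u>0.
\end{equation}

Suppose that
\begin{equation}\label{order}
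0\le k_1<\dots<k_r<m_1<\dots<m_{r'},\qquad f_1\le\dots\le f_r<g_1\le\dots\le g_{r'}.
\end{equation}
Define matrices of integral operators on $L^2(0,\infty)$, with indices $1\le i,i'\le r$ and $1\le j,j'\le r'$, by
\begin{align*}
\mathsf A_{ji}(v,u)&=-\frac 1{2\pi\ii}\int_{\gamma_a}e^{-(g_j-f_i+u+v)z}\frac{P_{k_i}(z)Q(z)}{P_{m_j}(z)}dz,\\
\mathsf B_{ij}(u,v)&=\frac 1{2\pi\ii}\int_{\gamma_b}e^{(g_j-f_i+u+v)z}\frac{P_{m_j}(z)}{P_{k_i}(z)Q(z)}dz,\\
\mathsf U_{ii'}(u,u')&=\phi_{k_{i'},k_i}(f_i-f_{i'}-u+u'),\\
\mathsf V_{jj'}(v,v')&=\phi_{m_{j'},m_j}(g_j-g_{j'}+v-v').
\end{align*}
The operators $\mathsf A$ and $\mathsf B$ are Hilbert-Schmidt, while $\mathsf U$ and $\mathsf V$ are bounded and strictly triangular.

\begin{lemma}\label{lemdet}
With $p_i=(k_i,0)$ and $q_j=(m_j,n)$,
\begin{equation}\label{fred}
\PP[f_i+G(p_i;q_j)\le g_j\text{ for all }i,j]=\det\big(I-(I+\mathsf V)^{-1}\mathsf A(I+\mathsf U)^{-1}\mathsf B\big).
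\end{equation}
\end{lemma}

\begin{proof}
We may assume that $k_1=0$ and $f_1=0$. Put $M=m_{r'}$, $k_{r+1}=M$ and $m_0=0$. Let $x_\rho=f_i$ for $k_i<\rho\le k_{i+1}$, and $y_\kappa=g_j$ for $m_{j-1}<\kappa\le m_j$. As the weights are nonnegative, the event in (\ref{fred}) is
\begin{equation}\label{event}
x_\rho+G((\rho-1,0);(\kappa,n))\le y_\kappa\quad\text{for all }1\le\rho\le\kappa\le M.
\end{equation}
Suppose for a moment that the weights are geometric, $\PP[w(i,j)\ge k]=(\hat a_i\hat b_j)^k$, and that the $x_\rho$ and $y_\kappa$ are integers. Then \cite[Theorem 2]{JR} states that (\ref{event}) has probability
$$
\det\left(\frac 1{2\pi\ii}\int_{|\zeta|=R}\frac{(\hat a_\kappa\zeta)^{y_\kappa}}{(\hat a_\rho\zeta)^{x_\rho}}\,
\frac{\prod_{i<\kappa}(\zeta-1/\hat a_i)}{\prod_{i\le\rho}(\zeta-1/\hat a_i)}\prod_{j=1}^n\frac{1-\hat a_\kappa\hat b_j}{1-\hat b_j/\zeta}\,d\zeta\right)_{\rho,\kappa=1}^M,
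$$
where $R>\max 1/\hat a_i$. Since $y_\kappa\ge x_\rho$, there is no pole at the origin. Take $\hat a_i=e^{-\delta a_i}$, $\hat b_j=e^{-\delta b_j}$ and $\zeta=e^{\delta z}$, replace $x_\rho,y_\kappa$ by $[x_\rho/\delta],[y_\kappa/\delta]$, remove the conjugation factor $\delta^{\kappa-\rho}$ and let $\delta\to0$. We find that for exponential weights the probability of (\ref{event}) is
$$
\det\left(\frac 1{2\pi\ii}\int_{\gamma_a+\gamma_b}\frac{e^{y_\kappa(z-a_\kappa)}}{e^{x_\rho(z-a_\rho)}}\,
\frac{\prod_{i<\kappa}(z-a_i)}{\prod_{i\le\rho}(z-a_i)}\,\frac{Q(a_\kappa)}{Q(z)}\,dz\right)_{\rho,\kappa=1}^M.
$$
The contribution from $\gamma_a$ is a triangular matrix with ones on the diagonal. After rescaling rows and columns, the probability is therefore $\det(I+(F^a)^{-1}F^b)$, where
$$
F^{a}_{\rho\kappa}=\frac 1{2\pi\ii}\int_{\gamma_a}e^{(y_\kappa-x_\rho)z}\frac{P_{\kappa-1}(z)}{P_\rho(z)Q(z)}dz
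$$
is invertible and $F^b$ is the same integral over $\gamma_b$.

Define $\mathsf R:L^2(0,\infty)^r\to\mathbb C^M$ and $\mathsf S:\mathbb C^M\to L^2(0,\infty)^{r'}$ by the kernels
$$
\mathsf R_{\rho i}(u)=1_{\{k_i<\rho\le k_{i+1}\}}\phi_{k_i,\rho}(u),\qquad
\mathsf S_{j\kappa}(v)=1_{\{m_{j-1}<\kappa\le m_j\}}\phi_{\kappa-1,m_j}(v).
$$
By (\ref{laplace}), $F^b=\mathsf{RBS}$. Since $\phi_{k,l}*\phi_{l,m}=\phi_{k,m}$ for $k<l<m$, we also have, for all values of the indices,
\begin{equation}\label{conv}
\begin{split}
(\mathsf R(I+\mathsf U))_{\rho i}(u)&=\phi_{k_i,\rho}(x_\rho-f_i+u),\\
((I+\mathsf V)\mathsf S)_{j\kappa}(v)&=\phi_{\kappa-1,m_j}(g_j+v-y_\kappa).
\end{split}
\end{equation}
The right hand sides are given by the integral in (\ref{phi}). Indeed, their arguments are positive if $k_i<\rho$ and $\kappa\le m_j$ respectively, and otherwise the integral vanishes for every value of the argument.

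For functions analytic in the right half-plane put
$$
\langle\varphi,\psi\rangle=\frac 1{2\pi\ii}\int_{\gamma_a}\frac{\varphi(z)\psi(z)}{P_M(z)}dz.
$$
This depends only on the classes of $\varphi$ and $\psi$ modulo $P_M$, and these classes form a space of dimension $M$. We have $F^a_{\rho\kappa}=\langle\varphi_\rho,\psi_\kappa\rangle$ with $\varphi_\rho=e^{-x_\rho z}P_M/(P_\rho Q)$ and $\psi_\kappa=e^{y_\kappa z}P_{\kappa-1}$. As $F^a$ is invertible, the $\psi_\kappa$ form a basis, and expanding $\psi$ in it gives
$$
\langle\varphi,\psi\rangle=\sum_{\kappa,\rho}\langle\varphi,\psi_\kappa\rangle\,((F^a)^{-1})_{\kappa\rho}\,\langle\varphi_\rho,\psi\rangle.
$$
Choose $\varphi=e^{-(g_j+v)z}P_M/P_{m_j}$ and $\psi=e^{(f_i-u)z}P_{k_i}Q$. By (\ref{conv}) the last identity becomes
$$
-\mathsf A=(I+\mathsf V)\mathsf S(F^a)^{-1}\mathsf R(I+\mathsf U).
$$
Since $\det(I+(F^a)^{-1}\mathsf{RBS})=\det(I+\mathsf S(F^a)^{-1}\mathsf{RB})$, we obtain (\ref{fred}).
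\end{proof}

\subsection{The limit of the determinant}\label{sect2.2}

Recall $E$ and $\Gamma$ from remark \ref{rem1}. For $p=(k,l)<q=(m,n)$ let
$$
W(z)=\frac{\prod_{l<j\le n}E(-z/b_j)}{\prod_{k<i\le m}E(z/a_i)},\qquad W^*(z)=\frac 1{W(-z)}.
$$
Thus $W^*$ arises from $W$ by interchanging the two sets of parameters. For $\lambda>-\Delta c$ set
\begin{equation}\label{AB}
A(\lambda)=\frac 1{2\pi\ii}\int_\Gamma e^{-\lambda z+\Delta Xz^2}W(z)dz,\qquad
B(\lambda)=\frac 1{2\pi\ii}\int_\Gamma e^{-\lambda z-\Delta Xz^2}W^*(z)dz.
\end{equation}
The integrands are rational functions times $e^{-(\lambda+\Delta c)z}$, so $\Gamma$ can be closed to the right. With $(p,q)=(p_i,q_j)$ this shows that
$$
\mathsf A_{ji}(v,u)=A(g_j-f_i-\Delta c+u+v),\qquad\mathsf B_{ij}(u,v)=B(g_j-f_i-\Delta c+u+v).
$$

Let $z=ue^{\pm\ii\pi/4}$, $u\ge0$. Then $\re z^2=0$, and a computation gives
$$
\frac d{du}\log|E(z)|=\frac{u^2}{\sqrt2\,|1-z|^2},\qquad\frac d{du}\log|E(-z)|=-\frac{u^2}{\sqrt2\,|1+z|^2}.
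$$
Hence every single factor of $W$ and $W^*$ decreases in modulus along the two rays. Let $\theta$ run through the parameters occurring in $W$, and suppose that they are all at least $1/\epsilon$. Using $|1\pm z|\le1+u$ and integrating, we get
\begin{equation}\label{decay}
\log|W(z)|,\ \log|W^*(z)|\le-\frac{u^3}{3\sqrt2}\sum_\theta\frac 1{\theta(\theta+u)^2}\le-\frac{\Delta T\,u^3}{3\sqrt2(1+\epsilon u)^2}.
\end{equation}

For $\kappa>0$ let $\Gamma_\kappa$ be $\Gamma$ with the part in $\re z<\kappa$ replaced by a vertical segment. We shall use the following fact three times.

\smallskip
($*$) \emph{If $h_N\to h$ in $L^1(\Gamma)$, and the $h_N$ are analytic and converge uniformly to $h$ near the triangle $|\im z|\le\re z\le\kappa$, then the operators on $L^2(0,\infty)$ with kernels $\int_\Gamma e^{-(u+v)z}h_N(z)dz$ converge in Hilbert-Schmidt norm to the one defined by $h$.}
\smallskip

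Indeed, integration over $\Gamma_\kappa$ shows that the kernels differ from their limit by $o(1)e^{-\kappa(u+v)}$.

\begin{lemma}\label{lemlim}
Assume (\ref{eps}). Let $p_1,\dots,p_r$ lie in one row and $q_1,\dots,q_{r'}$ in another, with $p_i<q_j$ for all $i,j$. Suppose that $\Phi(p_i)\to(x_i,s)$ and $\Phi(q_j)\to(y_j,t)$ as $N\to\infty$, where $s<t$, $x_1<\dots<x_r$ and $y_1<\dots<y_{r'}$. Then, for all real $\xi_i$ and $\eta_j$,
$$
\PP[\xi_i+\bar G(p_i;q_j)\le\eta_j\text{ for all }i,j]\to\PP[\xi_i+\LL(x_i,s;y_j,t)\le\eta_j\text{ for all }i,j].
$$
\end{lemma}

\begin{proof}
After a translation of the lattice we apply lemma \ref{lemdet} with $f_i=c(p_i)+\xi_i$ and $g_j=c(q_j)+\eta_j$. For $p\le q$ we have $\Delta c\ge2|\Delta X|/\epsilon_N$ and $\Delta c\ge\Delta T/\epsilon_N^2$, so (\ref{order}) holds for large $N$.

Since $\log E(z)=-z^3/3+O(z^4)$ and $\sum\theta^{-4}\le\epsilon_N\Delta T$, both $W$ and $W^*$ tend to $e^{(t-s)z^3/3}$, uniformly on compact sets. By (\ref{decay}) with a fixed small $\epsilon$, the integrands in (\ref{AB}) at $\lambda=\eta_j-\xi_i$ have an integrable majorant on $\Gamma$ for large $N$. By ($*$), $\mathsf A$ and $\mathsf B$ converge in Hilbert-Schmidt norm.

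For $j'<j$, the operator $\mathsf V_{jj'}$ is the compression to $(0,\infty)$ of convolution with the law of $S+\eta_{j'}-\eta_j$. Here $S$ is a centered sum of independent exponential variables with means at most $\epsilon_N$, and its variance is $2(X(q_j)-X(q_{j'}))$. By Lyapunov's theorem $S$ tends to a Gaussian with variance $2(y_j-y_{j'})$. Taking Fourier transforms, we see that $\mathsf V$ stays bounded and converges strongly. So does the finite sum $(I+\mathsf V)^{-1}=\sum_{k<r'}(-\mathsf V)^k$, and the same applies to $\mathsf U$. Consequently $(I+\mathsf V)^{-1}\mathsf A$ and $(I+\mathsf U)^{-1}\mathsf B$ converge in Hilbert-Schmidt norm, and their product converges in trace norm.

Thus the probability converges, and its limit depends only on $s$, $t$ and the numbers $x_i,y_j,\xi_i,\eta_j$. We may therefore evaluate it in the homogeneous model $a_i=b_j=(2N)^{1/3}$, representing $(x,s)$ by the lattice point $([sN+2^{5/3}N^{2/3}x],[sN])$. In that case $\bar G$ is the usual rescaled exponential last-passage time, which converges to $\LL$ by \cite{DV}. As the one-point distributions of $\LL$ are continuous, the lemma follows.
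\end{proof}

\subsection{Estimates for the stationary model}\label{sect2.3}

In this section all parameters are at least $1/\epsilon$, and $z$ is real with $|z|\le1/(2\epsilon)$. Call a function $H$ on $\{m,n\ge0\}$ a \emph{solution} if $H(0,0)=0$ and
$$
H(m,n)=\max(H(m-1,n),H(m,n-1))+w(m,n),\qquad m,n\ge1.
$$
For $p\le q$, the difference $H(q)-H(p)$ is then the largest weight of an up/right path from $p$ to $q$, with the following convention. A step along the horizontal or vertical ray from $p$ has the increment of $H$ as its weight. Any other step has the weight $w$ of the site it enters.

Let $e_i,e'_j$ be $\Exp(1)$ variables, independent of each other and of $w$, and let $H^z$ be the solution with
$$
H^z(m,0)=\sum_{i=1}^m\frac{e_i}{a_i-z},\qquad H^z(0,n)=\sum_{j=1}^n\frac{e'_j}{b_j+z}.
$$
If $I,J$ are the increments of a solution on the bottom and left edges of a unit square, those on the top and right edges are $w+(I-J)^+$ and $w+(J-I)^+$. This map preserves the law of a pair of independent $\Exp(a)$ and $\Exp(b)$ variables when $w$ is an independent $\Exp(a+b)$ variable. Induction gives two standard facts, compare \cite{BCS} and \cite{Em}.

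1) The increments of $H^z$ on the edges of a down/right path are independent. They are $\Exp(a_i-z)$ between columns $i-1$ and $i$, and $\Exp(b_j+z)$ between rows $j-1$ and $j$. In particular, $H^z(p+\cdot)-H^z(p)$ is a model of the same kind with translated parameters.

2) The horizontal increments of $H^z$ increase with $z$ and the vertical ones decrease.

By 1), $c^z(q):=\EE H^z(q)=\sum_{i\le m}(a_i-z)^{-1}+\sum_{j\le n}(b_j+z)^{-1}$. From the identity $\frac1{a-z}=\frac1a+\frac z{a^2}+\frac{z^2}{a^2(a-z)}$ we get
\begin{equation}\label{mean}
\Delta c^z-\Delta c=2z\Delta X+\vartheta z^2\Delta T,\quad\text{with }\tfrac23\le\vartheta\le2,\qquad\text{if }p\le q.
\end{equation}
If instead $p$ and $q$ lie on a down/right path, all terms in $\Delta X$ have the same sign, and $|\Delta c^z-\Delta c|\le4|z\Delta X|$. Write $\tilde H^z=H^z-c^z$.

\begin{lemma}\label{lemtail}
There is an absolute constant $C$ such that, for all $p,q$ and all $\lambda>0$,
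$$
\PP[|\Delta\tilde H^z|>\lambda\ell]\le Ce^{-\lambda/C},\qquad\text{where }\ell=(|\Delta X|+|z\Delta T|)^{1/2}+|\Delta T|^{1/3}.
$$
\end{lemma}

\begin{proof}
Suppose first that $p$ and $q$ lie on a down/right path. By 1), $\Delta\tilde H^z$ is distributed as $\sum\gamma_k(e_k-1)$ with $\sum\gamma_k^2\le8|\Delta X|$. The estimate follows from the bound $\EE e^{\gamma(e_1-1)}\le e^{\gamma^2}$, $|\gamma|\le1/2$.

Otherwise we may assume, by 1), that $p=(0,0)<q=(m,n)$. Replacing $a_i,b_j$ by $a_i-z,b_j+z$ multiplies $T(q)$ by at most $8$ and changes $X(q)$ by at most $8|z|T(q)$. It is therefore enough to treat $z=0$, for arbitrary positive parameters. Only the parameters with $i\le m$ and $j\le n$ matter, and these are at least $1/\ell$. We can thus use $H^{\pm v}$ and (\ref{mean}) with $v=1/(2\ell)$.

Let $H'$ be the solution that agrees with $H^0$ on the horizontal axis and with $H^v$ on the vertical axis. Tilting the measure by $e^{vH'(m,0)}$ changes the law of $H'$ into that of $H^v$, under which the increments from $(m,0)$ to $(m,n)$ are independent $\Exp(b_j+v)$ variables. This gives the identity of \cite{Ra} and \cite{EJS2},
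$$
\EE e^{vH'(q)}=\prod_{i=1}^m\frac{a_i}{a_i-v}\prod_{j=1}^n\frac{b_j+v}{b_j}=\exp\int_0^vc^y(q)dy.
$$
By (\ref{mean}) this is at most $e^{vc(q)+1}$. The same bound holds for the solution $H''$ that agrees with $H^{-v}$ on the horizontal axis and with $H^0$ on the vertical axis. A path uses only one of the axes, so $H^0\le\max(H',H'')$. Hence $\EE e^{v\tilde H^0(q)}\le2e$, which bounds the upper tail.

It also shows that the positive part of $\tilde H^0(q)$ has mean at most $11\ell$. So has the negative part, because $\EE\tilde H^0(q)=0$. Thus $F(\lambda)=\PP[\tilde H^0(q)\le\lambda\ell]$ satisfies $F(-44)\le1/4$ and $F(22)\ge1/2$. Now $H^0(q)$ is a convex function of variables with a log-concave joint density. Marginals of log-concave functions are log-concave, \cite{Pr}, and so $F$ is log-concave. It follows that $F(-44-66\lambda)\le2^{-\lambda}$ for $\lambda\ge0$.
\end{proof}

Let $S$ be a set of lattice points for which $\Phi(S)$ has diameter at most $L$. For a function $h$ on $S$ define
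$$
\omega(h,\delta)=\sup\{|h(q)-h(p)|\,;\,p,q\in S,\ |\Phi(q)-\Phi(p)|\le\delta\}.
$$

\begin{lemma}\label{lemmod}
For all $\delta>0$,
\begin{equation}\label{mod}
\EE\,\omega(\tilde H^z,\delta)\le C_L(1+|z|)^{1/2}\delta^{1/4},\qquad\EE\,\omega(H^z-c,\delta)\le C_{L,z}\,\delta^{1/4},
\end{equation}
where the constants depend only on the indicated quantities.
\end{lemma}

\begin{proof}
This is the usual chaining argument. We may take $S$ finite, by monotone convergence, and $\delta\le L$. Let $S_k\subset S$, $k\ge0$, be an $L2^{-k}$-net for the distance $|\Delta\Phi|$ with $O(4^k)$ points. On $S$ we have $\ell\le C_L(1+|z|)^{1/2}|\Delta\Phi|^{1/3}$. By lemma \ref{lemtail} and a union bound, the maximum of $|\Delta\tilde H^z|$ over pairs in $S_k\cup S_{k+1}$ at distance at most $3L2^{-k}$ has mean at most $C_L(1+|z|)^{1/2}(k+1)2^{-k/3}$. Summing over the $k$ with $L2^{-k}<2\delta$ gives the first estimate. The second follows from the first and the bounds on $\Delta c^z-\Delta c$ above.
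\end{proof}

The next lemma is deterministic. It transfers estimates from $H^z$ to $G$.

\begin{lemma}\label{lemcross}
Let $z>0$ and $p<q\le q'$. Suppose that $\Delta H^z>\Delta H^0$ and $\Delta H^{-z}>\Delta H^0$, the differences being taken between $p$ and $q$. Then
$$
G(p;q')-G(p;q)\le\max_\pm\big(H^{\pm z}(q')-H^{\pm z}(q)\big).
$$
\end{lemma}

\begin{proof}
Let $\pi^\pm$ be an optimal path from $p$ to $q$ for $H^{\pm z}$. If the first step of $\pi^+$ were vertical, 2) would give $\Delta H^z\le\Delta H^0$. So it is horizontal, and in the same way the first step of $\pi^-$ is vertical. Let $\pi$ be an optimal path for $G(p;q')$. On the antidiagonal through its starting point $p+(1,1)$, it lies weakly between $\pi^-$ and $\pi^+$. On the antidiagonal through $q$ these two paths coincide. Hence $\pi$ meets one of them, at a point $o$ with $p<o\le q$. If $H$ is the corresponding solution, then
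$$
G(p;q')\le G(p;o)+H(q')-H(o),\qquad G(p;q)\ge G(p;o)+H(q)-H(o).
$$
Subtracting proves the lemma.
\end{proof}

\subsection{Proof of theorem \ref{thm2}}\label{sect2.4}

Write $\epsilon=\epsilon_N$. We extend the model to $\ZZ^2$ by giving all remaining parameters the value $1/\epsilon$, and read $\sum_{i=1}^m$ in (\ref{cXT}) as $-\sum_{i=m+1}^0$ when $m<0$. If $p$ and $q$ lie on a down/right path, then
\begin{equation}\label{cone}
|\Delta T|\le2\epsilon|\Delta X|.
\end{equation}
Consequently, $\Delta T>2\epsilon|\Delta X|$ implies $p<q$.

Let $m(n,x)$ be the least $m$ with $X(m,n)\ge x$. The overshoot is at most $\epsilon^2/2$. It follows that $T(m(n,0),n)$ increases from $-\infty$ to $\infty$ with $n$, in steps of at most $3\epsilon^3$. Let $n(s)$ be the least $n$ for which it is at least $s$, and set
$$
(x,s)_N=(m(n(s),x),n(s)).
$$
The row of this point depends only on $s$, and $\Phi((x,s)_N)\to(x,s)$ by (\ref{cone}). For each point of $\QQ^4_\uparrow=\QQ^4\cap\RR^4_\uparrow$, the variable
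$$
\LL_N(x,s;y,t)=\bar G((x,s)_N;(y,t)_N)
$$
is thus defined for large $N$. We let it be $0$ for the other $N$.

We first prove convergence on $\QQ^4_\uparrow$, using the following result of Dauvergne and Zhang. \emph{A random function $\mathcal M$ on $\QQ^4_\uparrow$ is distributed as the restriction of $\LL$ provided that}
\begin{itemize}
\item[(A)] $\mathcal M(x,s;x',s')+\mathcal M(x',s';y,t)\le\mathcal M(x,s;y,t)$ \emph{for} $s<s'<t$,
\item[(B)] \emph{the functions $\mathcal M(\cdot,s;\cdot,t)$ for disjoint time intervals are independent,}
\item[(C)] \emph{for all rational $s<t$, $x_1,\dots,x_r$ and $\xi_1,\dots,\xi_r$, the process $y\mapsto\max_i(\xi_i+\mathcal M(x_i,s;y,t))$, $y\in\QQ$, has the same law as when $\mathcal M$ is replaced by $\LL$.}
\end{itemize}
This is \cite[Theorem 1.2]{DZ} applied to the operators that send a finitely supported initial condition $f$ to $\max_x(f(x)+\mathcal M(x,s;\cdot,t))$. By (C) these functions extend continuously to $\RR$ and have the law of the KPZ fixed point. The operators commute with the addition of constants, have independent increments by (B), and are monotone in the sense of \cite{DZ} by (A).

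By lemma \ref{lemlim}, the $\LL_N$ are tight in the product topology and every limit point satisfies (C). Property (A) is inherited from $G(p;q)+G(q;q')\le G(p;q')$. Property (B) holds since $\LL_N(\cdot,s;\cdot,t)$ involves only the rows $n(s)<j\le n(t)$. Hence $\LL_N\to\LL$ in distribution on $\QQ^4_\uparrow$. By Skorokhod's theorem we can couple the models with $\LL$ so that
\begin{equation}\label{rational}
\LL_N\to\LL\quad\text{pointwise on $\QQ^4_\uparrow$, almost surely.}
\end{equation}

For the uniformity a one-sided estimate is sufficient. Let $\Omega_N(K,\delta)$ be the maximum of $\bar G(p';q')-\bar G(p;q)$ over all $p'\le p<q\le q'$ such that
$$
(\Phi(p);\Phi(q))\in K,\qquad|\Phi(p')-\Phi(p)|\le\delta,\qquad|\Phi(q')-\Phi(q)|\le\delta.
$$
We claim that for every compact $K\subset\RR^4_\uparrow$ and every $\eta>0$,
\begin{equation}\label{onesided}
\lim_{\delta\to0}\limsup_{N\to\infty}\PP[\Omega_N(K,\delta)>\eta]=0.
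\end{equation}
Enlarging $K$ slightly, we can move one end point at a time. The reflection $w(i,j)\mapsto w(1-i,1-j)$ gives a model of the same kind and interchanges the two end points. So it is enough to consider $p'=p$.

Choose $L\ge1$ so that $t-s\ge1/L$ on $K$, and so that for $\delta\le1$ all the points involved belong to $S=\Phi^{-1}([-L,L]^2)$. Define the solutions $H^z$ with the origin moved to $(0,-L-1)_N$. For large $N$, the set $S$ lies in their domain, by (\ref{cone}). Fix $z\ge12L^2$ and let $N$ be so large that $z\le1/(2\epsilon)$. If $(\Phi(p);\Phi(q))\in K$, then (\ref{mean}) gives
$$
\Delta H^{\pm z}-\Delta H^0\ge\frac{z^2}{3L}-\omega(\tilde H^{\pm z},2L)-\omega(\tilde H^0,2L).
$$
By the first estimate in (\ref{mod}), the right hand side is positive for both signs, except on an event of probability at most $C_Lz^{-3/2}$. Outside this event lemma \ref{lemcross} applies to all our triples $p,q,q'$ simultaneously, and
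$$
\bar G(p;q')-\bar G(p;q)\le\max_\pm\omega(H^{\pm z}-c,\delta).
$$
The probability that the left hand side exceeds $\eta$ for some triple is therefore at most $C_Lz^{-3/2}+C_{L,z}\delta^{1/4}/\eta$. Letting $\delta\to0$ and then $z\to\infty$ proves (\ref{onesided}).

Now let $K'\subset\RR^4_\uparrow$ be a compact neighbourhood of $K$, and let $\delta$ be small and rational. Given a lattice point $p$, take a point $(x,s)\in\delta\ZZ^2$ closest to $\Phi(p)$ and set $p^\pm=(x,s\pm\delta)_N$. If $N$ is large, then for all $p,q$ with $(\Phi(p);\Phi(q))\in K$ we have, by (\ref{cone}),
$$
p^-<p<p^+<q^-<q<q^+,
$$
and $\Phi(p^\pm)$, $\Phi(q^\pm)$ are within $2\delta$ of $\Phi(p)$, $\Phi(q)$. Hence
$$
\bar G(p^-;q^+)-\Omega_N(K',2\delta)\le\bar G(p;q)\le\bar G(p^+;q^-)+\Omega_N(K',2\delta).
$$
The two outer last-passage times are values of $\LL_N$ on a finite set that does not depend on $N$, at points within $2\delta$ of $(\Phi(p);\Phi(q))$. Thus (\ref{unif}) follows from (\ref{rational}), (\ref{onesided}) and the uniform continuity of $\LL$ on $K'$, by letting $N\to\infty$ and then $\delta\to0$. \qed

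\subsection{Proof of theorem \ref{thm1}}\label{sect2.5}

For c), apply theorem \ref{thm2} to $a_i=b_i=d_Nt_i$, on a square that contains all points with rescaled time $T\le N$. Here $\epsilon_N\le1/(d_N\inf t_i)\to0$. Along the points $(N+r,N-r)$, $|r|\le N$, the rescaled coordinate $X$ increases in steps of at most $\epsilon_N^2$. By (\ref{cone}), $|T-1|\le2\epsilon_N|X|$ at these points. Moreover, $X(2N,0)=-X(0,2N)\ge X(N,0)\ge1/(4\epsilon_N)$. So the last statement in c) follows from (\ref{unif}) and the continuity of $\LL$.

Assume from now on that $\sum t_i^{-3}<\infty$. We regard the first row and column as the axes. Then
$$
H(m,n)=G(m+1,n+1)-w(1,1)
$$
is a solution, in the sense of section \ref{sect2.3}, for the model with $a_i=b_i=t_{i+1}$. Its increments along the axes can be written $e_i/(a_i+t_1)$ and $e'_j/(b_j+t_1)$, and we define $H^z$ with these $e_i$, $e'_j$. The relabelling does not affect $X$, and it changes $c$ and $T$ by constants. It is therefore enough to prove a) and b) for $H-c$, with $c$ and $\Phi$ referring to the new parameters.

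Call a solution $H'$ \emph{regular} if $H'(q)-c(q)$ is a uniformly continuous function of $\Phi(q)$ on every strip $S_L=\{q\,;\,|X(q)|\le L\}$. Since $T$ is bounded, $\Phi(S_L)$ is a bounded set. By lemma \ref{lemmod}, each $H^z$ is almost surely regular. For a regular solution, $H'-c$ is bounded on $S_L$ and extends continuously to the closure of the range of $\Phi$. If $\min(m,n)\to\infty$ and $X(m,n)\to x$, then $\Phi(m,n)\to(x,\sup T)$. So $H'-c$ converges to the value $Z(x)$ of the extension at that point. In case a), $X(m,n)\to0$ automatically. In case b) every real $x$ occurs, because $t_i^{-2}\to0$ and $\sum t_i^{-2}=\infty$. For the convergence statements it thus remains to show that $H$ is almost surely regular.

Consider a). The Hellinger affinity of $\Exp(a)$ and $\Exp(a+t_1)$ is
$$
\frac{2\sqrt{a(a+t_1)}}{2a+t_1}=1-O(a^{-2}).
$$
By Kakutani's theorem on product measures, the laws of $H$ and $H^0$ are equivalent. Hence $H$ is almost surely regular.

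In case b) these laws are singular, and we argue differently. Let $H_R$ be the solution whose first $R$ increments along each axis are those of $H$, and whose other increments along the axes are those of $H^0$. Then $H\le H_R\le H^0$. The law of $H_R$ is equivalent to that of $H^0$, so $H_R$ is almost surely regular. We claim that for each $L$, almost surely,
\begin{equation}\label{agree}
H=H_R\text{ on }S_L\quad\text{for some }R.
\end{equation}
Fix $z=\frac12\inf t_i$. By regularity, $C_1=\max_\pm\sup_{S_L}(H^{\pm z}-H^0)$ is finite. On the other hand,
$$
D_R:=\min\big((H^z-H^0)(R,0),\,(H^{-z}-H^0)(0,R)\big)\ge z\min\Big(\sum_{i\le R}\frac{e_i}{a_i^2},\sum_{j\le R}\frac{e'_j}{b_j^2}\Big)
$$
tends to infinity almost surely, since $\sum t_i^{-2}=\infty$. Call a path from the origin \emph{$R$-long} if it passes through $(R,0)$ or $(0,R)$. Its weight for $H^z$ or $H^{-z}$, respectively, exceeds its weight for $H^0$ by at least $D_R$. Hence an $R$-long path to $q\in S_L$ has $H^0$-weight at most
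\begin{equation}\label{long}
H^0(q)+C_1-D_R.
\end{equation}
Choose $R_0$ with $D_{R_0}>C_1$. Optimal paths for $H^0$ to points in $S_L$ are then not $R_0$-long. Evaluating $H$ on them gives $H\ge H^0-C_2$ on $S_L$, where $C_2=H^0(R_0,0)+H^0(0,R_0)$. Next choose $R$ with $D_R>C_1+C_2$. By (\ref{long}), an $R$-long path to $q\in S_L$ has $H^0$-weight, and so also $H_R$-weight, less than $H(q)\le H_R(q)$. An optimal path for $H_R(q)$ is therefore not $R$-long, and it has the same weight for $H$. This proves (\ref{agree}), and $H$ is almost surely regular.

For $H^0$, the increments of the limit $Z$ are limits of the increments of $H^0-c$ along row $n$, as $n\to\infty$. By 1) and Lyapunov's theorem, $Z-Z(0)$ is then a two-sided Brownian motion with variance $2|x|$. For $H_R$ its law is absolutely continuous with respect to this one, and by (\ref{agree}) the same holds for $H$ on $[-L+1,L-1]$. The theorem is proved. \qed

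\medskip
To verify remark \ref{rem1}, return to the original labelling and use lemma \ref{lemdet} with $r=r'=1$. It gives $\PP[\bar G(m,n)\le\xi]=\det(I-\mathsf{AB})$. As $\min(m,n)\to\infty$, both $W$ and $W^*$ tend to $\prod_kE(-z/t_k)/E(z/t_k)$, locally uniformly off the poles. Keep only the parameters $t_1,\dots,t_J$ in the first bound in (\ref{decay}), where $\sum_{k\le J}1/t_k>3|\xi|$. This gives an integrable majorant for the integrands in (\ref{AB}) at $\lambda=\xi$. By ($*$), the determinant converges to $\det(I-K_x)_{L^2(\xi,\infty)}$, where $K_x(u,v)$ is the limit of $\int_0^\infty A(u+\lambda)B(v+\lambda)d\lambda$, that is, the kernel (\ref{Kx}). The limit is continuous in $\xi$, so it is the distribution function of $Z(x)$.

\subsection{Proof of theorem \ref{thm3}}\label{sect2.6}

Rescale so that $d_N=1$. Then (i) is the condition (\ref{eps}), and it implies (ii) by lemma \ref{lemlim}. Clearly (ii) implies (iii). Suppose that (iii) holds and (i) fails. We will find a contradiction in the upper tail.

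By lemma \ref{lemdet}, the law of $G(m_N,n_N)$ does not depend on the order of the $a_i$ or of the $b_j$. Arrange them increasingly, and continue both sequences with the value $\infty$. Since $T(m_N,n_N)=1$, we have $a_i,b_i\ge i^{1/3}$. Passing to a subsequence, and interchanging rows and columns if necessary, we may assume that $a_i\to\alpha_i$ and $b_j\to\beta_j$ in $[1,\infty]$, with $\alpha_1<\infty$. On a compact set, the factors of $W$ with indices larger than $J$ contribute
$$
\exp\Big(\frac{z^3}3\Big(1-\sum_{i\le J}(a_i^{-3}+b_i^{-3})\Big)+O(J^{-1/3})\Big).
$$
Hence $W$ and $W^*$ converge, locally uniformly off the poles of the limits. From now on $W$, $W^*$, $A$ and $B$ refer to the limits:
$$
W(z)=\frac 1{W^*(-z)}=e^{\tau z^3/3}\frac{\prod_jE(-z/\beta_j)}{\prod_iE(z/\alpha_i)},\qquad\tau=1-\sum_i(\alpha_i^{-3}+\beta_i^{-3})\ge0,
$$
and $A(\lambda)$, $B(\lambda)$ are given for $\lambda\ge1$ by (\ref{AB}) with $\Delta X=0$. By (\ref{decay}), $|W|\le1$ and $|W^*|\le1$ on $\Gamma$, also before the limit. So ($*$) shows that for $\xi\ge1$,
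$$
\PP[\bar G(m_N,n_N)\le\xi]\to F(\xi):=\det(I-\mathsf A_\xi\mathsf B_\xi),
$$
where $\mathsf A_\xi$ and $\mathsf B_\xi$ have kernels $A(\xi+u+v)$ and $B(\xi+u+v)$. The function $F$ is continuous. Keeping the trace term in the Fredholm expansion, we have
\begin{equation}\label{trace}
1-F(\xi)=\int_\xi^\infty(\lambda-\xi)A(\lambda)B(\lambda)d\lambda+O(\|\mathsf A_\xi\|_2^2\|\mathsf B_\xi\|_2^2),\qquad\xi\ge1,
\end{equation}
with Hilbert-Schmidt norms. In particular $F(\xi)\to1$ as $\xi\to\infty$.

If $F$ is not identically $1$, it takes two different values in $(0,1)$. The convergence in (iii) is uniform, and $\FTW$ is continuous and strictly increasing. These two values then force $\mu_N-c(m_N,n_N)$ to have a finite limit $\mu$, and $\sigma_N$ a finite limit $\sigma>0$. Thus, on $[1,\infty)$,
\begin{equation}\label{alt}
\text{either}\quad F(\xi)\equiv1\quad\text{or}\quad F(\xi)\equiv\FTW((\xi-\mu)/\sigma).
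\end{equation}
We show that both are impossible. Recall that
\begin{equation}\label{twtail}
1-\FTW(\xi)\sim(16\pi)^{-1}\xi^{-3/2}e^{-4\xi^{3/2}/3},\qquad\xi\to\infty,
\end{equation}
which is (\ref{trace}) with $A$ and $B$ equal to the Airy function. Moving the contour in (\ref{AB}) past the first pole of $W$, we find $\delta>0$ and a nonzero polynomial $P$, of degree $k\ge0$ say, such that
\begin{equation}\label{Aasym}
A(\lambda)=P(\lambda)e^{-\alpha_1\lambda}+O(e^{-(\alpha_1+\delta)\lambda}),\qquad\lambda\ge1.
\end{equation}
If $\beta_1<\infty$, then $B$ has an expansion of the same kind, and (\ref{trace}) gives $1-F(\xi)\sim C\xi^le^{-(\alpha_1+\beta_1)\xi}$ for some $l\ge0$ and $C\ne0$. This contradicts (\ref{alt}).

Assume therefore that $\beta_1=\infty$. Then $W^*(z)=e^{\tau z^3/3}\prod_iE(-z/\alpha_i)$ is entire. For $y\ge0$ put $\psi(y)=\log W^*(y)$. We have $\psi(0)=\psi'(0)=\psi''(0)=0$ and
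\begin{equation}\label{psi3}
\psi'''(y)=2\tau+\sum_i\frac2{(\alpha_i+y)^3}>2\tau.
\end{equation}
So $\psi''$ is increasing and concave, and each derivative of order at least three is bounded. It follows that $\psi'(y)/y$ and $\psi(y)/y^2$ are positive and increasing, and that $\psi''(y)\le2\psi'(y)/y$. Consequently, as $y\to\infty$,
\begin{equation}\label{derivs}
(W^*)^{(j)}(y)\sim\psi'(y)^jW^*(y)
\end{equation}
for each $j$, and there is a $\delta'>0$ such that
\begin{equation}\label{small}
e^y+W^*(y-\delta/2)+W^*(2y/3)^2=O(e^{-\delta'y}W^*(y)).
\end{equation}

For $\kappa>0$ and real $v$ we have $|W^*(\kappa+\ii v)|\le W^*(\kappa)$. This is clear for the factor $e^{\tau z^3/3}$, and
$$
\frac{|E(-(\kappa+\ii v)/\alpha)|}{E(-\kappa/\alpha)}=\Big(1+\frac{v^2}{(\alpha+\kappa)^2}\Big)^{1/2}e^{-v^2/(2\alpha^2)}\le1.
$$
Integrating over $\Gamma_\kappa$ we obtain
\begin{equation}\label{Bbound}
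|B(\lambda)|\le C\kappa W^*(\kappa)e^{-\kappa\lambda},\qquad\kappa,\lambda\ge1.
\end{equation}
Also, for $0<y<\kappa$,
\begin{align}\label{Blap}
\int_1^\infty e^{y\lambda}B(\lambda)d\lambda&=\frac1{2\pi\ii}\int_{\Gamma_\kappa}\frac{e^{y-z}W^*(z)}{z-y}dz\notag\\
&=W^*(y)+\frac1{2\pi\ii}\int_{\Gamma}\frac{e^{y-z}W^*(z)}{z-y}dz.
\end{align}
The last integral and each of its derivatives in $y$ are $O(e^y)$ as $y\to\infty$.

We can now compute the asymptotics of
$$
I(y)=\int_1^\infty e^{(y+\alpha_1)\xi}(1-F(\xi))d\xi.
$$
By (\ref{Bbound}) with $\kappa=2y/3$, the error term in (\ref{trace}) contributes $O(y^2W^*(2y/3)^2)$. After a change of the order of integration, the main term contributes
$$
\frac1{(y+\alpha_1)^2}\int_1^\infty e^{(y+\alpha_1)\lambda}A(\lambda)B(\lambda)d\lambda+O(e^y).
$$
Insert (\ref{Aasym}) in this integral. By (\ref{Bbound}) with $\kappa=y-\delta/2$, the error term gives $O(yW^*(y-\delta/2))$. By (\ref{Blap}), the first term gives $P(d/dy)W^*(y)+O(e^y)$. In view of (\ref{derivs}) and (\ref{small}),
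\begin{equation}\label{Iasym}
I(y)\sim Cy^{-2}\psi'(y)^ke^{\psi(y)},\qquad C\neq0.
\end{equation}
This excludes the first alternative in (\ref{alt}).

Under the second alternative, (\ref{twtail}) and Laplace's method give $I(y)\sim y^{-5/2}e^{R(y)}$, where $R$ is a cubic polynomial with leading coefficient $\sigma^3/12$. By (\ref{psi3}), $\psi(y)=\tau y^3/3+o(y^3)$ and $\psi'(y)=\tau y^2+o(y^2)$. Comparison with (\ref{Iasym}) shows first that $\tau=\sigma^3/4>0$, and then that
$$
\psi(y)=R(y)-(2k+\tfrac12)\log y+\text{const.}+o(1).
$$
Taking a third difference, we get
$$
\psi(4y)-3\psi(3y)+3\psi(2y)-\psi(y)=2\tau y^3-(2k+\tfrac12)\log\frac{32}{27}+o(1).
$$
But by (\ref{psi3}) the left hand side is larger than $2\tau y^3$. This contradiction completes the proof. \qed

\end{document}
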